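\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{Vanishing, creeping and fast spreading of West Nile virus and SIR epidemics with immunity and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We study a free boundary model for West Nile virus in which recovered birds remain immune, together with the SIR and SEIR models with the same free boundaries. These systems have no comparison principle. We prove that the usual spreading--vanishing dichotomy, with its single spreading speed, is replaced by a trichotomy. Without host turnover, for all coefficients and all localized outbreaks, the length of the infected interval is bounded, of exact order $t^{1/6}$, or of exact order $t$. If hosts are renewed at a small rate $\e$, an infection that does not vanish advances at a speed of exact order $\e^{5/6}$ or at a speed of order one. An explicit condition, which holds for all $R_0>1$ close to one, excludes the fast scenario. For large expansion coefficients both scenarios occur, so the spreading speed depends on the initial data.
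\end{quote}

\section{Introduction}

West Nile virus (WNv) circulates between mosquitoes and birds. It reached New York in 1999 and crossed North America within a few years. A spatial model of such an invasion should tell us whether the infected region keeps expanding, and how fast.

Lewis et al.\ \cite{LRD} and Maidana and Yang \cite{MY} studied the speed through traveling waves. Following the invasion model of Du and Lin \cite{DL}, Lin and Zhu \cite{LZ} described the edge of the infected region by a free boundary. They introduced a risk index $R_0^F(t)$, proved that the virus spreads once this index reaches one, and asked about the asymptotic speed of the fronts. Wang, Nie and Du \cite{WND} answered the question: all spreading solutions have the same positive speed, given by a semi-wave. Similar results hold for other cooperative epidemic systems, see for instance \cite{LLW}.

The model in \cite{LZ} reduces to a cooperative system because recovered birds become susceptible again at once. With lasting immunity, as in \cite{MY} and in the classical SIR model, the infection uses up its hosts and the comparison principle is lost. Kim, Lin and Zhang \cite{KLZ} introduced the SIR model with a free boundary, gave conditions for spreading and for vanishing, and posed the spreading speed as an open problem. The long-time behavior of the densities in such models is studied in \cite{LLiuW,Zh}, and traveling waves for a simple epidemic with a free boundary in \cite{EIU}. We know of no earlier classification of the growth rates of the infected region.

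In this paper we obtain such a classification in one space dimension, for the WNv, SIR and SEIR models together. Let $w(t)$ be the length of the infected interval and $\e$ the renewal rate of the hosts. Our main result, Theorem \ref{main}, says that there are only three scenarios:
\begin{center}
\begin{tabular}{l|ccc}
 & vanishing & creeping & fast spreading\\ \hline
$\e=0$ & $w$ bounded & $w\asymp t^{1/6}$ & $w\asymp t$\\
$0<\e\ll1$ & $w$ bounded & $w\asymp \e^{5/6}t$ & $w\asymp t$
\end{tabular}
\end{center}
Here $t\to\infty$, and the implied constants do not depend on $\e$. The diffusion rates are arbitrary, and all three boundary criteria of \cite{LZ} are covered. Theorems \ref{van}, \ref{suff} and \ref{fast} give conditions for each scenario. In particular, the model of \cite{KLZ} in general has no spreading speed determined by its coefficients (Corollary \ref{two}).

The exponents have a simple origin. When a front stops, susceptibles reach it only by diffusion, with a flux $J\asymp t^{-1/2}$ or $J\asymp\e^{1/2}$. They are infected in a layer of width $\ell$, where their excess $J\ell$ over the herd immunity level balances the diffusive loss $\ell^{-2}$. A fraction $\ell^{-2}$ of the infections reaches the front, which therefore moves at a speed of order $J^{5/3}$. A transition to square-root growth has been reported for a different, nutrient-limited model in \cite{BSK}.

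The main difficulty is to exclude intermittent fronts, for which the infection nearly dies, the susceptibles recover and a new outbreak follows. We do so by a reflection argument, which shows that a front that stalls once for long enough stays slow forever. The rates then follow from an entropy estimate and a matching lower bound. The tools we adapt are classical: reflection in a plane, Volterra's entropy, and the logarithmic test functions used by Moser and by Donsker and Varadhan.

\section{Model Formulation}

We keep the notation of \cite{LZ}. Let $V_i$, $H_i$ and $H_s$ be the densities of infected mosquitoes, infected birds and susceptible birds, and let $N_v^*,N_h^*$ be the total densities. If recovered birds are immune, the model reads
\begin{equation}\label{wnv}
\left\{\begin{array}{ll}
\partial_tV_i-D_v\partial_{xx}V_i=\beta_v(N_v^*-V_i)H_i/N_h^*-r_v(1-q)V_i, & g(t)<x<h(t),\\[1mm]
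\partial_tH_i-D_h\partial_{xx}H_i=\beta_hV_iH_s/N_h^*-(d_h+\gamma_h)H_i, & g(t)<x<h(t),\\[1mm]
\partial_tH_s-D_h\partial_{xx}H_s=d_h(N_h^*-H_s)-\beta_hV_iH_s/N_h^*, & x\in\R.
\end{array}\right.
\end{equation}
Here $\beta_v,\beta_h$ are transmission rates, $r_v,d_h$ are turnover rates, $q$ measures vertical transmission and $\gamma_h$ is the recovery rate. The infected densities vanish outside $(g,h)$, and each front moves with velocity $-\mu_hD_h\partial_xH_i-\mu_vD_v\partial_xV_i$. Criteria 1, 2 and 3 of \cite{LZ} are the cases $\mu_h=0$, $\mu_v=0$ and $\mu_h=\mu_v$.

Take $\sqrt{D_h}$ as the unit of length and put
\[
R_0^2=\frac{\beta_v\beta_hN_v^*}{r_v(1-q)(d_h+\gamma_h)N_h^*},\quad
S=\frac{R_0^2H_s}{N_h^*},\quad u_1=\frac{(d_h+\gamma_h)R_0^2H_i}{N_h^*},\quad u_2=\frac{\beta_hV_i}{N_h^*}.
\]
With $S_\infty=R_0^2$ and $\e=d_h$, we obtain the case $n=2$ of the problem
\begin{equation}\label{P}
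\left\{\begin{array}{ll}
S_t-S_{xx}=\e(S_\infty-S)-Su_n, & x\in\R,\\[1mm]
b_j\partial_tu_j-d_j\partial_{xx}u_j=f_j, & g(t)<x<h(t),\ 1\le j\le n,\\[1mm]
u_j=0, & x\notin(g(t),h(t)),\\[1mm]
g'=-\sum_j\mu_jd_j\partial_xu_j(g,t),& g(0)=-h_0,\\[1mm]
h'=-\sum_j\mu_jd_j\partial_xu_j(h,t),& h(0)=h_0,
\end{array}\right.
\end{equation}
where
\[
f_1=Su_n-u_1,\qquad f_2=(1-\theta u_2)u_1-u_2 .
\]
We allow any $S_\infty,b_j,d_j>0$ and $\e,\theta,\mu_j\ge0$ with $\mu:=\max_j\mu_j>0$. For $n=2$ and $\theta=0$, \eqref{P} is the SEIR model. For $n=1$ we set $\theta=0$ and omit all terms with index $2$. This is the one-dimensional SIR model of \cite{KLZ}, without the decoupled equation for the recovered class. In all cases $S=1$ is the herd immunity level.

The initial functions describe a localized outbreak. For some $x_0\ge h_0>0$,
\begin{equation}\label{data}
\left\{\begin{array}{l}
S_0\in C^2(\R),\quad 0<S_0\le S_\infty,\quad S_0=S_\infty\ \text{ for }|x|\ge x_0,\\[1mm]
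u_{j0}\in C^2([-h_0,h_0]),\quad u_{j0}(\pm h_0)=0,\quad u_{j0}>0\text{ in }(-h_0,h_0),\quad\theta u_{20}\le1.
\end{array}\right.
\end{equation}
Unless stated otherwise, the data and all coefficients except $\e$ are fixed. The positive constants $c,C,\e_0$ may depend on them, but not on $t$ or on $\e\in[0,\e_0]$. We write
\begin{gather*}
\Omega(t)=[g(t),h(t)],\quad w=h-g,\quad s=S-1,\quad s_\infty=S_\infty-1,\quad \LL=\partial_t-\partial_{xx}+\e,\\
|u|=\sum u_j,\qquad U=\sum b_ju_j,\qquad W=\sum d_ju_j .
\end{gather*}
The boundary fluxes are $F_j^+=-d_j\partial_xu_j(h,t)$ and $F_j^-=d_j\partial_xu_j(g,t)$. Put $F^\pm=\sum_jF_j^\pm$ and $F=F^++F^-$. Then $h'\le\mu F^+$, $|g'|\le\mu F^-$, and in the sense of distributions on $\R$,
\begin{equation}\label{mass}
U_t-W_{xx}=su_n-\theta u_1u_2-F^+\delta_h-F^-\delta_g .
\end{equation}
Every statement about $h$ has a symmetric one about $g$.

\section{Existence, uniqueness and basic estimates}

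Let $K_r(x)=(\pi r)^{-1}\operatorname{sech}(x/r)$, so that $\int K_r=1$ and $|K_r''|\le r^{-2}K_r$. Put $N=S+b_1u_1+\frac12b_2u_2$. We denote by $\LL^{-1}f$ the solution of $\LL v=f$ with zero initial value. Splitting Duhamel's integral at the time lag $\|f\|_{L^1}^{2/3}$ gives
\begin{equation}\label{pot}
\LL^{-1}f\le C\|f\|_{L^1(dx\,dt)}^{2/3}\qquad\text{if }0\le f\le C.
\end{equation}

\begin{thm}\label{ex}
Problem \eqref{P}--\eqref{data} has a unique global solution. For $t>0$ we have $u_j>0$ in $(g,h)$, $\theta u_2\le1$ and $0<-g',h'\le C$. Moreover, there are $M$ and $r_0$ such that, for all $r\ge r_0$,
\begin{gather}
c\le S\le S_\infty,\qquad |u|\le M,\label{bd}\\
\LL(K_r*N-S_\infty)\le-\tfrac14K_r*|u|,\label{N}\\
|u|(x,t+1)\le C\,(K_{r_0}*|u|)(x,t),\label{sm}\\
\int_t^{t+r^2}\!\!\int_{x-r}^{x+r}\big(|u|+S_x^2\big)\le Cr(1+\e r^2).\label{loc}
\end{gather}
The constants depend on the data only through lower bounds for $S_0,h_0$ and upper bounds for $\|u_{j0}\|_{C^1}$. Those in \eqref{bd}--\eqref{loc}, and $\e_0$, do not depend on the $\mu_j$.
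\end{thm}

\begin{proof}
Local existence and uniqueness follow from the standard contraction argument after straightening the boundaries \cite{DL,KLZ}. The maximum principle and Hopf's lemma give the signs, $S\le S_\infty$ and $\theta u_2\le1$.

Adding the equations gives $\LL(N-S_\infty)\le(C\e-\frac12)|u|+\sum a_j\partial_{xx}u_j$ for certain constants $a_j$. Convolution with $K_r$ yields \eqref{N} for large $r$ and small $\e$. Hence $K_r*N$ and $\LL^{-1}(K_r*|u|)$ are bounded.

The vector $u$ is a lower solution on $\R$ of the linear cooperative system obtained by replacing $S$ by $S_\infty$ and $\theta$ by $0$. The Gaussian bound for this system gives \eqref{sm}. Therefore $|u|\le M$ and $\LL^{-1}u_n\le C$. Since $\LL\ln(S/S_\infty)\ge-u_n$, we get $S\ge c$.

To obtain \eqref{loc}, integrate over $[t,t+r^2]$ both \eqref{N} and the convolution of $K_r$ with the inequality $\LL(S^2)\le C\e-2S_x^2$. Finally, for large $A$ the function $M[2A(h-x)-A^2(h-x)^2]$ is an upper barrier for each $u_j$ on $[h-1/A,h]$, as in \cite[Lemma 2.2]{DL}. Thus $h'\le C$, and the solution is global.
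\end{proof}

Some $\mu_j$ may be zero. The next lemma shows that the fronts still control all the fluxes.

\begin{lem}\label{flux}
For some $\Lambda>0$, with $\psi=e^{-\Lambda(h-x)}+e^{-\Lambda(x-g)}$,
\[
\int_0^tF\,d\tau+\int_0^t\!\!\int\psi|u|\,dx\,d\tau\le Cw(t).
\]
\end{lem}

\begin{proof}
At both fronts $\psi$ equals $1+e^{-\Lambda w}$, so
\[
b_j\frac d{dt}\int\psi u_j+(1+e^{-\Lambda w})(F_j^++F_j^-)=\int\big[(d_j\Lambda^2\psi+b_j\psi_t)u_j+\psi f_j\big].
\]
We have $|\psi_t|\le C\Lambda\psi$ and, by \eqref{bd},
\begin{equation}\label{fj}
c|u|-Cu_j\le f_j\le C|u|.
\end{equation}
For large $\Lambda$ the right side of the identity therefore lies between two positive multiples of $\int\psi|u|$, for every $j$. Now integrate in time. The quantity $\int\psi u_j$ is bounded, and $\mu\int_0^t(F_j^++F_j^-)\le w(t)$ when $\mu_j=\mu$.
\end{proof}

A front that has just moved leaves some infection behind it.

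\begin{lem}\label{seed}
Let $\ell\ge1$, $0\le t'<t\le t'+1$, $a=h(t')$ and $g(t')\le a-\ell-2$. Then
\[
u_j(x,t+2)\ge c_\ell\,(h(t)-a)^2/\mu\qquad\text{for }a-\ell-1\le x\le a-1\text{ and all }j,
\]
where $c_\ell>0$ does not depend on the $\mu_j$.
\end{lem}

\begin{proof}
By \eqref{mass}, $X=\int(x-a)_+U$ satisfies $X(t')=0$ and $X'\le W(a,\cdot)+CX-(h-a)h'/\mu$. As $X(t)\ge0$, we find $\int_{t'}^tu_j(a,\tau)d\tau\ge c(h(t)-a)^2/\mu$ for at least one $j$. Now use \eqref{fj} on the fixed interval $(a-\ell-2,a)$. Positivity of its Poisson kernel gives the stated bound for this $j$ throughout $[t+1,t+2]$. Positivity of its Green function then gives the bound for the other component at time $t+2$.
\end{proof}

We measure the size of the infection on a logarithmic scale. For $I=[a,a+\ell]\subset\Omega(t)$ put
\[
\phi_I(x)=\frac2\ell\sin^2\frac{\pi(x-a)}\ell\,{\bf1}_I(x),\qquad
P(I,t)=\sum_jb_j\int\phi_I\ln\frac{u_j}M\,dx\le0 .
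\]
This is finite for $t>0$ by Hopf's lemma. When $w\ge1$ we write $p(t)=P([h(t)-1,h(t)],t)$.

\begin{lem}\label{log}
If $I(t)=[a_-(t),a_+(t)]\subset\Omega(t)$ has Lipschitz endpoints and length $\ell(t)>0$, then
\begin{equation}\label{dP}
\frac d{dt}P(I(t),t)\ge\int\phi_I(\ln S-\theta u_1)-C\big(\ell^{-2}+|a_-'|^2+|a_+'|^2\big).
\end{equation}
If $t<t'$, and $I\subset\Omega(t)$, $I'\subset\Omega(t')$ have lengths at least $1$ and corresponding endpoints at distance at most $D$, then
\begin{equation}\label{tr}
P(I',t')\ge P(I,t)-C(t'-t)-CD^2/(t'-t).
\end{equation}
\end{lem}

\begin{proof}
The function $\phi=\phi_I$ satisfies $\phi_t+(v\phi)_x=0$, where $v$ interpolates linearly between $a_-'$ and $a_+'$. With $y_j=\partial_x\ln u_j$,
\[
b_j\frac d{dt}\int\phi\ln u_j=\int\Big[\phi\Big(d_jy_j^2+b_jvy_j+\frac{f_j}{u_j}\Big)-d_j\phi_xy_j\Big]
\ge\int\phi\frac{f_j}{u_j}-C\int\Big(\phi v^2+\frac{\phi_x^2}\phi\Big).
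\]
There are no boundary terms, because $\phi$ vanishes quadratically and $u_j$ at most linearly. The inequality $z-1\ge\ln z$ gives $\sum f_j/u_j\ge\ln S-\theta u_1$, and \eqref{dP} follows.

For \eqref{tr}, interpolate the endpoints linearly in time. Project the left one onto $[g,h-1]$ and the right one onto $[g+1,h]$. Then apply \eqref{dP} and Theorem \ref{ex}.
\end{proof}

\section{Reproduction numbers and the scenario of vanishing}

The basic reproduction number and the risk index of \cite{LZ} take the form
\[
R_0=S_\infty^{1/n},\qquad R_0^F(t)=R_0\prod_j\Big(1+\frac{d_j\pi^2}{w(t)^2}\Big)^{-1/n}.
\]
For small $\eta\ge0$ let ${\bf A}_\eta=s_\infty-\eta$ if $n=1$, and ${\bf A}_\eta=\big(\begin{smallmatrix}-1&S_\infty-\eta\\1-\eta&-1\end{smallmatrix}\big)$ if $n=2$. Then $f\le{\bf A}_0u$ always, and $f\ge{\bf A}_\eta u$ where $S\ge S_\infty-\eta$ and $\theta u_2\le\eta$. We say that the infection is {\bf vanishing} if $w$ is bounded.

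\begin{thm}\label{van}
If the infection is vanishing, then $u\to0$ and $S\to S_\infty$ uniformly. It is vanishing if $R_0\le1$. It is not vanishing if $R_0^F(t_0)\ge1$ for some $t_0\ge0$.
\end{thm}

\begin{proof}
If $w$ is bounded, Lemma \ref{flux} gives $\int_0^\infty\!\int|u|<\infty$. By \eqref{sm}, $\sup_x|u|$ is integrable in time. It grows at most exponentially, so it tends to zero. Duhamel's formula then gives $S\to S_\infty$.

If $R_0\le1$, then $s\le0$, and $\int U+w/\mu$ is nonincreasing by \eqref{mass}.

If $R_0^F(t_0)\ge1$, then $R_0^F(t_0+1)>1$. For small $\eta>0$, the linear Dirichlet problem on $\Omega(t_0+1)$ with reaction ${\bf A}_\eta u$ then has an exponentially growing solution, equal to a sine times a positive vector. In the vanishing case a small multiple of it would stay below $u$ for all large $t$, which is impossible.
\end{proof}

From now on $S_\infty>1$.

\section{Trapping of slow fronts}

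An outbreak may push $S$ far below $1$ behind the front. We first show that this deficit cannot extend ahead of the front, whatever the history of the solution.

\begin{lem}\label{refl}
For each $\eta\in(0,1)$ there is $L$ such that, if $\e\le L^{-2}$, then
\[
S(x,t)\ge1-2\eta\qquad\text{for all }t\ge0,\ x\ge h(t)+x_0+L.
\]
\end{lem}

\begin{proof}
We choose $r$ large depending on $\eta$, and then $L\gg r$. Fix $t_0$ and let $a=h(t_0)+x_0+L$. For $x>a-L$ and $t\le t_0$, the function $S_\infty-S$ solves $\LL v=0$ with zero initial value. Hence
\begin{equation}\label{int}
|S_x|\le C/L,\qquad|S_{xx}|+|S_t|\le C/L^2\qquad(x\ge a-L/2,\ t\le t_0).
\end{equation}
By the maximum principle it suffices to prove $s(a,t)>-2\eta$ for $t\le t_0$. Suppose that $t_1\le t_0$ is the first time of equality. For $x\le a+r$ and $t\le t_1$ define
\[
\lambda(x,t)=s(2a-x,t)+3\eta,\qquad z=s+\lambda,\qquad \Psi(z,\lambda)=\frac{z_+^2}{2\lambda}-z,\qquad E=\Psi(z,\lambda)+\frac U\lambda .
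\]
The maximum principle and \eqref{int} give $\lambda\ge\eta/2$. The function $z$ is even about $a$, and $z(a,t_1)=-\eta$.

We have $\LL\lambda=\e\lambda_\infty$ and $\LL z=\e z_\infty-Su_n$, where $\lambda_\infty=s_\infty+3\eta$ and $z_\infty=2s_\infty+3\eta$. The function $\Psi$ is convex and homogeneous of degree one, so $\nabla\Psi\cdot(z_\infty,\lambda_\infty)\le\Psi(z_\infty,\lambda_\infty)\le0$. With \eqref{mass} this yields
\[
\LL E\le\Big[\Big(1-\frac{z_+}\lambda\Big)S+\frac s\lambda\Big]u_n+G,\qquad
G=\frac{W_{xx}}\lambda+U\Big(\frac1\lambda\Big)_t-\Big(\frac U\lambda\Big)_{xx}+\frac{\e U}\lambda .
\]
If $z\ge0$, the bracket equals $-s^2/\lambda$. If $z<0$, then $s<-\lambda$, and the bracket is less than $S-1<0$. Thus $\LL E\le G$.

Let $k_r\ge0$ be a standard even mollifier supported in $[-r,r]$. Integration by parts and \eqref{int} give $|k_r*G|\le C_1\eta^{-1}r^{-2}K_r*|u|$ for $x\le a$. Put
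\[
Y=k_r*E+Z,\qquad Z(x,t)=\frac{4C_1}{\eta r^2}\big[(K_r*N)(x,t)+(K_r*N)(2a-x,t)-2S_\infty\big].
\]
By \eqref{N}, $\LL Y\le0$ for $x<a$. The function $Z$ is even about $a$, and $|Z|\le\eta/8$ for large $r$. At $t=0$ we have $E\le C$ on $[-x_0,x_0]$ and $E\le0$ elsewhere. Hence $Y(\cdot,0)\le C/r+\eta/8\le\eta/4$.

On $[a-r,a+r]$ we have $U=0$. There \eqref{int} also shows that $z\le2\lambda$, so that $E\le(-z)_+$, and that $z$ oscillates by at most $\eta/8$. Consequently, if $Y(a,t)>\eta/4$, then $z<0$ on the whole of this interval. In that case $E=-z$ is even there, and $Y_x(a,t)=0$.

So $(Y-\eta/4)_+$ is a bounded lower solution of the Neumann problem for $\LL$ on $x<a$, with zero initial value. It vanishes identically. But $Y(a,t_1)\ge7\eta/8-\eta/8$, a contradiction.
\end{proof}

The next lemma says that a front which moves at most diffusively must almost stop, provided that the infection is not exponentially small at the start.

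\begin{lem}\label{step}
Consider solutions with $\e=\e_k\ge0$, times $t_k$ and numbers $r=r_k\to\infty$ with $\e_kr^2$ bounded. Let $\TT_k=[t_k,t_k+r^2]$. Suppose that, as $k\to\infty$,
\[
w(t_k+r)\to\infty,\qquad h(t_k+r^2)-h(t_k)=O(r),\qquad p(t_k)=o(r^2).
\]
Then
\[
\sup_{\TT_k}|p|=o(r^2),\qquad\int_{\TT_k}|s(h(t),t)|\,dt=o(r^2),\qquad h(t_k+r^2)-h(t_k+r^2/4)=o(r).
\]
\end{lem}

\begin{proof}
We may pass to subsequences. Let $\ell=\min\{\sqrt r,w(t_k+r)\}\to\infty$. If two curves $x(t),y(t)$ stay within $O(r)$ of $h(t_k)$ and within $o(r)$ of each other, then \eqref{loc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\int_{\TT_k}|S(x(t),t)-S(y(t),t)|\,dt=o(r^2).
\end{equation}

{\it Step 1: the value of $S$ on the front.} Let $I(t)=[h(t)-\ell,h(t)]$ for $t\ge t_k+r$. By \eqref{tr}, $P(I(t),t)=o(r^2)$ at $t=t_k+r$. Both $\int_{\TT_k}h'^2$ and $\int_{\TT_k}\int\phi_Iu_1$ are $O(r)$. Hence \eqref{dP} and \eqref{cs} give, uniformly for $t_k+r\le t\le t_k+r^2$,
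\[
0\ge P(I(t),t)\ge\int_{t_k}^t\ln S(h(\tau)+\ell,\tau)\,d\tau-o(r^2).
\]
By Lemma \ref{refl} the integrand is at least $-o(1)$. So $P(I(t),t)=o(r^2)$, and the integral of $|\ln S(h+\ell,\cdot)|$ is $o(r^2)$. The first two conclusions follow from \eqref{tr} and \eqref{cs}.

{\it Step 2: the value of $S$ on a fixed line.} Define measures on $[0,1]$ by
\[
m_k([0,\sigma])=\frac1r\int_{t_k}^{t_k+\sigma r^2}\!\!\int_{x\ge h(t_k)-r}|u|.
\]
They are bounded by \eqref{loc}, so we may assume $m_k\rightharpoonup m$. By Fubini's theorem there is $\sigma_0\in(0,1/4)$ with $\int|\sigma-\sigma_0|^{-1/2}dm<\infty$. Put $t'=t_k+\sigma_0r^2$ and $a=h(t')-\ell$.

By Step 1 and \eqref{tr}, the fixed interval $I(t')$ satisfies $P(I(t'),t)=o(r^2)$ uniformly on $[t',t_k+r^2]$. By \eqref{dP} and \eqref{cs}, the integral of $\ln S(a,\cdot)$ over any subinterval is therefore at most $o(r^2)$.

The functions $\sigma\mapsto S(a,t_k+\sigma r^2)$ are precompact in $L^1(0,1)$. Indeed, by \eqref{loc}, mollifying $S$ in $x$ at the scale $\delta r$ changes them by $O(\sqrt\delta)$ in $L^2$. For fixed $\delta$, the mollified functions have uniformly bounded variation, by \eqref{loc} and the equation for $S$. Every limit is thus at most $1$ on $(\sigma_0,1)$, and
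\begin{equation}\label{line}
\int_{t'}^{t_k+r^2}s_+(a,t)\,dt=o(r^2).
\end{equation}

We claim that for each fixed $\eta>0$,
\begin{equation}\label{lip}
s(x,t)\le\frac{C|x-a|}{\sqrt{t-t'}}+o(1)\qquad\text{uniformly for }x\in\R,\ t'+\eta r^2\le t\le t_k+r^2,
\end{equation}
with $C$ independent of $\eta$. On each side of $a$, the maximum principle bounds $s$ by
\[
s_\infty\Big[\operatorname{erf}\frac{|x-a|}{2\sqrt{t-t'}}+1-e^{-\sqrt\e|x-a|}\Big]
\]
plus the caloric Poisson integral of $s_+(a,\cdot)$. For $|x-a|\ge\delta r$ the Poisson kernel is at most $C(\delta r)^{-2}$, so \eqref{line} gives \eqref{lip} there. For $|x-a|<\delta r$, use $s_t-s_{xx}\le C\e$ and apply the heat semigroup over the preceding time $\delta r^2$. This gives $s\le C_\eta\sqrt\delta+o(1)$. Since $\delta$ is arbitrary, the claim follows.

{\it Step 3: the displacement.} Test \eqref{mass} with a nondecreasing function $\chi(x)$ such that $\chi=0$ for $x\le a$, $\chi=1$ for $x\ge h(t')$ and $|\chi''|\le C\ell^{-2}$. We get
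\[
\frac{h(t)-h(t')}\mu\le C\ell+\frac{Cr}{\ell^2}+\int_{t'}^t\!\int_a^{h(\tau)}s_+u_n .
\]
By \eqref{lip}, the function $Y(\sigma)=[h(t_k+\sigma r^2)-h(t')]/r$ satisfies, for $\sigma\ge\sigma_0+\eta$,
\[
Y(\sigma)\le o(1)+Cm_k([\sigma_0,\sigma_0+\eta])+C\int_{\sigma_0+\eta}^\sigma\frac{Y(\sigma')}{\sqrt{\sigma'-\sigma_0}}\,dm_k(\sigma').
\]
We apply Gronwall's inequality for each $k$ and then let $k\to\infty$:
\[
\limsup_kY(1)\le Cm([\sigma_0,\sigma_0+\eta])\exp\Big(C\int|\sigma-\sigma_0|^{-1/2}dm\Big).
\]
The measure $m$ has no atom at $\sigma_0$, so the right side tends to zero with $\eta$.
\end{proof}

Define the diffusion length by
\[
\rho=\sqrt t\quad\text{if }\e=0,\qquad\rho=\e^{-1/2}\quad\text{if }\e>0.
\]
When no sequence is specified, $o(1)$ now has the following meaning. If $\e=0$, the quantity tends to zero as $t\to\infty$. If $\e>0$, the upper limit of its absolute value as $t\to\infty$ tends to zero with $\e$.

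\begin{thm}\label{trap}
There are $T_*$ and $\e_0$ with the following property. If $0\le\e\le\e_0$ and the infection is not vanishing, then either $\liminf_{t\to\infty}h(t)/t\ge1/(2T_*)$, or the right front is {\bf slow}, in the sense that
\begin{equation}\label{slow}
h(t)-h(t-\rho^2)=o(\rho),\qquad p(t)=o(\rho^2),\qquad\int_{t-\rho^2}^t|s(h(\tau),\tau)|\,d\tau=o(\rho^2).
\end{equation}
\end{thm}

\begin{proof}
Call $(t_0,T)$ a {\it stall} if
\[
T\ge T_*,\qquad w(t_0)\ge T_*,\qquad h(t_0+T)-h(t_0)\le2,\qquad p(t_0)\ge-\sqrt T.
\]

{\it Step 1: existence of a stall.} If $h$ is bounded, take $t_0$ large and then $T$ large. Otherwise let $T_i$ be the time that $h$ needs to pass from the integer $i$ to $i+1$. If $\limsup T_i\le2T_*$, the first alternative holds. If not, there is $i$ with
\begin{equation}\label{open}
i>h_0+T_*+1,\qquad T_i>2T_*,\qquad T_{i-1}<2T_i .
\end{equation}
Indeed, otherwise backward iteration from arbitrarily large indices would make a fixed $T_{i_0}$ infinite.

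During the passage from $i-1$ to $i$, the front advances by at least $1/(2T_i+1)$ in some interval $[t',t]$ of length at most one. Lemma \ref{seed} and \eqref{tr} give $p(t+3)\ge-C\ln T_i$. So $(t+3,T_i/2)$ is a stall when $T_*$ is large. It remains to show that a stall $(t_0,T)$ implies \eqref{slow}.

{\it Step 2: confinement.} Fix $A\ge1$ with $S_\infty(e^{-A^2/4}+1/\cosh A)\le s_\infty/4$. Let $R=A\e^{-1/2}$, with $R=\infty$ if $\e=0$. For large $T_*$,
\begin{equation}\label{conf}
h(t_0+r^2)-h(t_0)\le r+2\qquad\text{for all finite }r\le R.
\end{equation}
Otherwise there is a sequence of stalls with $T_*\to\infty$, each with a first $r\in(0,R]$ giving equality. Then $r^2\ge T$, and Lemma \ref{step} applies. This contradicts $h(t_0+r^2)-h(t_0+r^2/4)\ge r/2$.

If $\e=0$, we can now apply Lemma \ref{step} with $t_k=t_0$ and any $r_k\to\infty$. Summing the displacements over dyadic values of $r$ proves \eqref{slow}. From here on $\e>0$ is small.

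{\it Step 3: depletion forces infection.} We prove the following statement.
\begin{itemize}
\item[$(*)$] Let $\tau\ge t_0+R^2/4$ and $h(\tau)-h(\tau-R^2/4)\le2R$. Suppose $S(x,\tau)\le1+s_\infty/2$ at some $x$ with $|x-h(\tau)|\le R$. Then $p(t)\ge-CR$ for some $t\in[\tau-R^2/4,\tau+2R]$.
\end{itemize}
Write Duhamel's formula for $\LL(S_\infty-S)=Su_n$ from the time $\tau-R^2/4$. At $(x,\tau)$ the initial value contributes at most $S_\infty e^{-A^2/4}$. By the maximum principle, the sources outside $[x-R,x+R]$ contribute at most $S_\infty/\cosh A$. The remaining sources contribute at least $s_\infty/4$, so by \eqref{pot} their integral is at least $c$.

Since $u$ is bounded, at some time $\tau'\in[\tau-R^2/4,\tau]$ there is an interval of length at most one in $[x-R,x+R]\cap\Omega(\tau')$, at distance at least $cR^{-2}$ from the fronts, on which $\int u_n\ge cR^{-3}$. Use \eqref{fj} and the Dirichlet heat kernel of a surrounding subinterval of $\Omega(\tau')$ of length three. It follows that all $u_j\ge cR^{-5}$ on its middle third at time $\tau'+2$. Then \eqref{tr} gives $p(\tau'+2+R)\ge-CR$, which proves $(*)$.

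{\it Step 4: iteration.} Call $t\ge t_0$ {\it good} if $h(t+R^2)-h(t)\le2R$ and $p(t)\ge-R^{3/2}$. If $T\le R^3$, then $t_0$ is good by \eqref{conf}. If $T>R^3$, let $I=[h(t_0)-\ell,h(t_0)]$ with a fixed large $\ell\le T_*$. Were $S>1+s_\infty/2$ on $I\times[t_0+R^2,t_0+T/2]$, Lemma \ref{log} and \eqref{loc} would give
\[
P(I,t_0+T/2)\ge cT-\sqrt T-CR^2-CT/R>0,
\]
which is impossible. So $(*)$ supplies a good time in this case too.

Consider any sequence of good times $t$ with $\e\to0$ and $w(t)\to\infty$. Eventually $h(t+2R^2)-h(t+R^2)\le R$. Otherwise Lemma \ref{step} fails for the first $r\in(R,\sqrt2R]$ with $h(t+r^2)-h(t+R^2)=R$. Hence the lemma applies with $r^2=2R^2$, and
\begin{equation}\label{win}
h(t+2R^2)-h(t+R^2/2)=o(R),\qquad\sup_{[t,t+2R^2]}|p|+\int_t^{t+2R^2}|s(h,\tau)|\,d\tau=o(R^2).
\end{equation}
In particular $(*)$ applies at some $\tau\in[t+\frac34R^2,t+\frac78R^2]$. It gives a new good time in $[t+R^2/2,t+R^2]$.

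As the sequence was arbitrary, for large $T_*$ and small $\e_0$ every good time has such a successor. The intervals $[t+R^2/2,t+2R^2]$ attached to successive good times cover a half-line. Since $w(t)\to\infty$, \eqref{win} implies \eqref{slow}.
\end{proof}

\section{The scenario of creeping}

We compare $S$ with a profile that is held at the endemic level inside $\Omega(t)$. Put
\[
S^*=\frac{1+\theta\e S_\infty}{1+\theta\e},\qquad m_*=\e(S_\infty-S^*),\qquad u^*=\frac{m_*}{S^*},
\]
so that $S^*\ge1$ and $S^*(1-\theta u^*)=1$. Let $Q(y)=\operatorname{erf}(y/2)$ if $\e=0$, and $Q(y)=1-e^{-y}$ if $\e>0$. Define
\begin{gather*}
\bar S=S^*+(S_\infty-S^*)\,Q\big(\operatorname{dist}(x,\Omega(t))/\rho\big),\qquad J=(S_\infty-S^*)Q'(0)/\rho,\\
\omega=\ln(S/\bar S),\qquad\Theta(t)=\int|\omega\bar S_x|\,dx .
\end{gather*}
Let $\ell=\min\{\rho^{1/3},w/2\}$, $I^+=[h-\ell,h]$, $I^-=[g,g+\ell]$ and $P^\pm=P(I^\pm,t)$. The function $\chi=\int_{-\infty}^x(\phi_{I^-}-\phi_{I^+})$ takes values in $[0,1]$ and equals $1$ between $I^-$ and $I^+$. Our entropy is
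\[
\EE=\int(S-\bar S-\bar S\omega)+\int(b_1u_1+S^*b_2u_2)-J(P^++P^-)-m_*B,\qquad B=\sum_jb_j\int\chi\ln\frac{u_j}M .
\]
Each of its four terms is nonnegative.

\begin{lem}\label{ent}
Suppose that $t\ge1$ and $w\ge2$ if $\e=0$, and that $w\ge2\e^{-1/6}$ if $\e>0$. There is $\delta_0>0$ such that
\begin{equation}\label{E}
\EE'+\frac12\int\omega_x^2+\frac{w'}{2\mu}\le\frac C\rho\Big(\frac1{\ell^2}+\int_{I^+\cup I^-}|u|\Big)
\end{equation}
at almost every time at which $\Theta+J+\e|P^+|+\e|P^-|\le\delta_0$. If the infection is not vanishing and both fronts are slow, then this sum is $o(1)$. If in addition $\e=0$, then
\begin{equation}\label{cum}
\int_0^t\!\!\int Su_n=\big(4s_\infty/\sqrt\pi+o(1)\big)\sqrt t.
\end{equation}
\end{lem}

\begin{proof}
The profile satisfies
\[
\LL\bar S=\e S_\infty-m_*{\bf1}_\Omega-J(\delta_g+\delta_h)-\big(h'{\bf1}_{x>h}+|g'|{\bf1}_{x<g}\big)|\bar S_x|.
\]
The derivative of the first term of $\EE$ is $\int[(1-e^{-\omega})S_t-\omega\bar S_t]$. Diffusion contributes $-\int\bar S\omega_x^2$. Turnover contributes the integral of $\e S_\infty(1-e^{-\omega}-\omega)-\e(S-\bar S-\bar S\omega)$, which is nonpositive. Hence
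\[
\frac d{dt}\int(S-\bar S-\bar S\omega)\le-\int\omega_x^2-\int(S-S^*)u_n+J\big(\omega(h)+\omega(g)\big)+m_*\int_\Omega\omega+\Theta w'.
\]
Writing $f_2=u_1/S^*-u_2-\theta u_1(u_2-u^*)$, we get
\[
\frac d{dt}\int(b_1u_1+S^*b_2u_2)\le\int(S-S^*)u_n-\theta S^*\int u_1(u_2-u^*)-\frac{w'}\mu .
\]
The squared speeds of the endpoints of $I^\pm$ are at most $C(w'+\ell^{-2})$, and $\ln S\ge\omega$. So \eqref{dP} gives
\[
(P^\pm)'\ge\int\phi_{I^\pm}\,\omega-C\Big(\ell^{-2}+w'+\int_{I^\pm}|u|\Big).
\]
Also $-J'P^\pm\le0$. The term with $B$ is present only if $\e>0$, and then $\ell$ is constant. The computation in Lemma \ref{log}, with the above form of $f_2$, yields
\[
B'\ge h'P^++|g'|P^-+\int\chi\Big[\omega-\theta u_1\frac{u_2-u^*}{u_2}\Big]-\frac C\ell .
\]

We combine these inequalities. The terms containing $\theta$ add up to the integral of
\[
\theta S^*u_1\frac{(u^*-u_2)(u_2-\chi u^*)}{u_2}\le\theta m_*(1-\chi)u_1 .
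\]
This integral, $m_*\int_\Omega(1-\chi)\omega$ and $m_*/\ell$ are all at most $C\e\ell$. At each front,
\[
J\Big(\omega(h)-\int\phi_{I^+}\omega\Big)\le J\sqrt\ell\,\|\omega_x\|_{L^2}\le\frac14\int\omega_x^2+J^2\ell .
\]
Since $\ell^3\le\rho$, we have $(\e+J^2)\ell\le C\rho^{-1}\ell^{-2}$. The remaining multiples of $w'$ are absorbed when $\delta_0$ is small. This proves \eqref{E}.

Now let both fronts be slow. Then $J=o(1)$, and $\e|P^\pm|=o(1)$ by \eqref{slow} and \eqref{tr}. Fix $t$ and put $a=h(t)+x_0$. By \eqref{slow} and the argument for \eqref{cs}, $\int|s(a,\tau)|d\tau=o(\rho^2)$. The integral is over $[0,t]$ if $\e=0$, and over $[t-K\rho^2,t]$, for any fixed $K$, if $\e>0$.

On $x>a$ we have $\LL S=\e S_\infty$, and we use the Poisson representation. If $\e=0$, the initial value is $S_\infty$. If $\e>0$, the influence of the value at time $t-K\rho^2$ is $O(e^{-K})$. It follows that $S-\bar S=o(1)$ uniformly for $x\ge h+\delta\rho$, for every $\delta>0$. The same holds on the left, so $\Theta=o(1)$.

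If $\e=0$, we also have $w=o(\sqrt t)$ and $S_\infty-S\le S_\infty\operatorname{erfc}((x-a)/2\sqrt t)$ for $x>a$. Therefore $\int|S-\bar S|=o(\sqrt t)$. As $\int_0^t\int Su_n=\int(S_0-S)$, this gives \eqref{cum}.
\end{proof}

For the lower bounds we show that a fraction of order $L^{-2}$ of the infections within distance $L$ of the front reaches the boundary.

\begin{lem}\label{low}
For each $A>0$ there are $c_A,L_A>0$ with the following property. Let $L\ge L_A$ and $\e L^4\le1$. Let $\TT$ be a time interval whose length is a multiple of $L^2$, and let $\TT^*\subset(0,\infty)$ be its $3L^2$-neighborhood. If
\[
\int_{\TT^*}\!\int_{h-4L}^{h+4L}\big(|u|+L^2S_x^2\big)\le A\,\CC,\qquad\text{where }\ \CC=\int_\TT\!\int_{h-L}^hSu_n,
\]
then $\int_{\TT^*}F\ge c_A\CC/L^2$.
\end{lem}

\begin{proof}
Divide $\TT$ into windows $\TT_k$ of length $L^2$, with $3L^2$-neighborhoods $\TT_k^*$. Put
\begin{gather*}
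\CC_k=L\int_{\TT_k}\!\int_{h-L}^hSu_n,\qquad \FF_k=L^3\int_{\TT_k^*}F,\\
M_k=L\int_{\TT_k^*}\!\int_{h-4L}^{h+4L}|u|,\qquad D_k=L^3\int_{\TT_k^*}\!\int_{h-4L}^{h+4L}S_x^2 .
\end{gather*}
Then $\sum(M_k+D_k)\le7A\sum\CC_k$. It suffices to prove $\FF_k\ge c\,\CC_k$ on windows that carry half of $\sum\CC_k$. If $h$ advances by more than $L$ during $\TT_k^*$, then $\FF_k\ge L^4/\mu\ge c\,\CC_k$.

In each other window use shifted variables $y=x/L$, $\sigma=t/L^2$, in which $\TT_k=[0,1]$, $\TT_k^*=[-3,4]$ and the right front stays in $[0,1]$. Put $v=L^4u$ and $z=L^2s$. Then
\begin{equation}\label{z}
z_\sigma-z_{yy}=-Sv_n+O(1).
\end{equation}
Take $\Xi\in C_c^\infty(-3,3)$ with $\Xi'\ge0$ for $y\le1$ and $\Xi'=1$ on $[-1,1]$. Test \eqref{z} with $\Xi'$ times a cutoff in time. After integration by parts, $z$ appears only through $z_y$, so $\CC_k\le C(1+\sqrt{D_k})$.

For $K\ge1$, those windows with $D_k>K$ or $M_k>K\CC_k$ thus carry at most the fraction $CA/\sqrt K$ of $\sum\CC_k$. Fix $K$ so that this is less than $1/2$. Consider a window with $D_k\le K$ and $M_k\le K\CC_k$. From now on constants may depend on $K$; in particular $M_k\le C$.

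There are a number $z_0$ and a function $\alpha(\sigma)$ with $\int_{-2}^4\alpha\le C$ such that
\[
|z-z_0|+L^{-2}|v|\le\alpha(\sigma)\qquad\text{for }|y|\le2,\ -2\le\sigma\le4 .
\]
Indeed, by \eqref{z}, the average of $z$ against a smooth weight supported in $(1,2)$ has derivative at most $C(1+\|z_y\|_{L^2(-3,3)})$ in absolute value. This gives the bound for $z$. The bound for $v$ follows from \eqref{sm}, which gives $L^{-2}|v|(y,\sigma)\le C+C\int_{-3}^3|v|(\cdot,\sigma-L^{-2})$.

Suppose that $z_0<-\Gamma$, where $1\le\Gamma\le L^2$. Add the equations for $v_1$ and $v_2$ with weights $1$ and $1-\Gamma/(2L^2)$. The resulting reaction term is at most $(\alpha-\Gamma/2)|v|$. Test with $\exp(-C\int_{-2}^\sigma\alpha)$ times a cutoff that is supported in $(-2,2)\times(-2,4)$ and equals $1$ on $[-1,1]\times[0,1]$. We obtain $\Gamma\CC_k\le CM_k\le C\CC_k$. This is false for a large fixed $\Gamma$. So $z_0\ge-C$ if $L_A$ is large.

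Finally let $X(\sigma)=\int\sinh(\Lambda(y+2)_+)\sum b_jv_j\,dy$, with $\Lambda\ge1$. By \eqref{mass},
\[
X'\ge(c\Lambda^2-C-C\alpha)X-e^{3\Lambda}L^5F .
\]
There are $\sigma_1\in[0,1]$ with $X(\sigma_1)\ge c\,\CC_k$, and $\sigma_2\in[2,3]$ with $X(\sigma_2)\le Ce^{3\Lambda}\CC_k$. Integration between them gives
\[
c\,\CC_k\le Ce^{3\Lambda-c\Lambda^2}\CC_k+Ce^{3\Lambda}\FF_k .
\]
A large fixed $\Lambda$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{thm}[Trichotomy]\label{main}
Fix any data \eqref{data} and any coefficients of \eqref{P} other than $\e$. There are $\e_0,c,C>0$ such that, for each $\e\in[0,\e_0]$, exactly one of the following holds.
\begin{itemize}
\item[\rm(i)] {\bf Vanishing:} $w$ is bounded, and $u\to0$, $S\to S_\infty$ uniformly.
\item[\rm(ii)] {\bf Creeping:} if $\e=0$, then
\[
c\,t^{1/6}\le w(t)\le C\,t^{1/6}\qquad\text{for }t\ge1;
\]
if $\e>0$, then
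\[
c\,\e^{5/6}\le\liminf_{t\to\infty}\frac{w(t)}t\le\limsup_{t\to\infty}\frac{w(t)}t\le C\,\e^{5/6}.
\]
\item[\rm(iii)] {\bf Fast spreading:} $c\le\liminf_{t\to\infty}w(t)/t\le\limsup_{t\to\infty}w(t)/t\le C$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorems \ref{ex}, \ref{van} and \ref{trap}, it suffices to prove (ii) when $w\to\infty$ and both fronts are slow. Then \eqref{E} holds after some time $t_1$. By \eqref{loc} and \eqref{slow}, the integral of $\int_{I^\pm}|u|$ over $[t-\rho^2,t]$ is at most $C\rho$ for large $t$.

{\it The case $\e=0$.} The last term in \eqref{E} has time integral $O(\ln t)$. Since $\EE\ge0$ and $\ell\le t^{1/6}$, for large $t$ we get
\begin{equation}\label{Y}
w(t)+\int_{t_1}^t\!\int\omega_x^2\le C\int_1^t\frac{d\tau}{\sqrt\tau\,\ell(\tau)^2}.
\end{equation}
Suppose that $t^{1/6}/w(t)$ is unbounded. Choose $T\to\infty$ such that this ratio attains its maximum over $[1,T]$ at $T$. Put $L=w(T)$, so that $L\to\infty$ and $L=o(T^{1/6})$. Then $\ell(\tau)\ge\frac12L(\tau/T)^{1/6}$ on $[1,T]$. Hence the right side of \eqref{Y} at $t=T$ is at most $C\sqrt T/L^2$.

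Let $\TT$ be $[T/2,3T/4]$, shortened by less than $L^2$ so that Lemma \ref{low} can be used. As $\Omega\subset[h-L,h]$ on $\TT$, \eqref{cum} gives $\CC\ge c\sqrt T$. From \eqref{loc}, \eqref{Y} and $|S_x|\le C(|\omega_x|+J)$,
\[
\int_{\TT^*}\!\int_{h-4L}^{h+4L}(|u|+L^2S_x^2)\le C(\sqrt T+L^3)\le C\sqrt T .
\]
Lemmas \ref{low} and \ref{flux} give $L=w(T)\ge c\sqrt T/L^2$, a contradiction. Therefore $w\ge ct^{1/6}$. Then $\ell\ge ct^{1/6}$, and \eqref{Y} gives $w\le Ct^{1/6}$.

{\it The case $\e>0$.} Eventually $\ell=\e^{-1/6}$. For all sufficiently large $T$, \eqref{E} gives
\begin{equation}\label{Ye}
w(T)+\int_{t_1}^T\!\!\int\omega_x^2\le C\e^{5/6}T .
\end{equation}
This is the upper bound. For the lower bound put $L=K\e^{-1/6}$, with $K\ge1$ to be fixed, and take $\TT$ as before.

Let $\psi=\psi_0((x-h)/L)$, where $\psi_0\in C_c^\infty(-1,1)$ is even, nonincreasing on $[0,1)$, and $\psi_0(0)=1$. The equation for $S$ gives
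\[
\int\psi Su_n\ge-\frac d{dt}\int\psi S-Ch'-\int\psi_xS_x .
\]
We have $S_x=S\omega_x+e^\omega\bar S_x$. Here $\bar S_x=0$ on $[h-L,h)$, and $\bar S_x\ge c\sqrt\e$ on $(h,h+L]$ once $\e$ is small. Thus
\[
-\int\psi_xS_x\ge c\sqrt\e-CL^{-1/2}\|\omega_x\|_{L^2}.
\]
Integrating over $\TT$ and using \eqref{Ye}, we obtain
\[
\CC\ge\big(c-CK^{-1/2}-C\e^{1/3}\big)\sqrt\e\,T-CL .
\]
Fix $K$ large and then $\e_0$ small, so that $\CC\ge c\sqrt\e\,T$ for large $T$. By \eqref{loc}, \eqref{slow} and \eqref{Ye},
\[
\int_{\TT^*}\!\int_{h-4L}^{h+4L}(|u|+L^2S_x^2)\le C\big(\sqrt\e+L^2\e^{5/6}+L^3\e\big)T\le C\sqrt\e\,T .
\]
Also $\e L^4\le1$ for small $\e$. Lemmas \ref{low} and \ref{flux} now give $w(T)\ge c\sqrt\e\,T/L^2\ge c\,\e^{5/6}T$.
\end{proof}

We next give conditions under which creeping happens. Put $\Phi(S)=S-1-\ln S$.

\begin{thm}\label{suff}
Let $R_0>1$.
\begin{itemize}
\item[\rm(a)] Suppose that $\mu\,\Phi(S_\infty)<1$. For any data \eqref{data}, fast spreading does not happen for $\e=0$ or for small $\e>0$. In particular, creeping happens if $R_0^F(t_0)\ge1$ for some $t_0$.
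\item[\rm(b)] For arbitrary $\mu_j$ there are data \eqref{data} for which creeping happens for $\e=0$ and all small $\e>0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The function $\Phi_+(S)=\Phi(\max\{S,1\})$ is convex, and $S\Phi_+'(S)=s_+$. By \eqref{mass},
\[
(\Phi_+(S)+U)_t\le(\Phi_+(S)+W)_{xx}+C\e-F^+\delta_h .
\]
Let $T\ge1$ and $\Delta=h(t+T)-h(t)$. Take a cutoff that equals $1$ on $[h(t),h(t+T)]$, is supported in the $\sqrt T$-neighborhood of this interval, and has second derivative $O(1/T)$. Test with it over $[t,t+T]$. Since $U(\cdot,t)=0$ beyond $h(t)$,
\[
\Delta/\mu\le\Phi(S_\infty)\Delta+C\sqrt T+C\e T(\Delta+\sqrt T).
\]
So $\Delta\le C\sqrt T$ whenever $\e T\le c$. It follows that $\limsup w(t)/t\le C\sqrt\e$, which excludes fast spreading.

(b) First let $\e=0$. It is convenient to start the clock at a large time $T$. Take $h_0=T^{1/6}$ and $u_{j0}=(1+\theta)^{-1}\cos(\pi x/2h_0)$. Take an even $S_0\ge1$ that satisfies \eqref{data} and $\|S_0-\bar S(\cdot,T)\|_{L^2}\le1$. The constants in Theorem \ref{ex} and in \eqref{E} do not depend on $T$, and $\EE(T)\le CT^{1/6}$.

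The Cauchy--Schwarz inequality gives $\Theta\le Ct^{-1/4}\EE^{1/2}$. So there is $\delta>0$ such that, for large $T$, inequality \eqref{E} holds and $w\le\sqrt t$ as long as $\EE+w/(2\mu)\le\delta\sqrt t$. During that time $\ell\ge T^{1/6}$, and \eqref{E} and \eqref{loc} give
\[
\EE+\frac w{2\mu}\le C\big(T^{1/6}+T^{-1/3}\sqrt t+\ln t\big)<\delta\sqrt t
\]
if $T$ is large. Hence $w\le\sqrt t$ for all $t\ge T$. The initial risk index exceeds one, so creeping happens.

Now fix these data. The solution is even and $h$ is unbounded and sublinear, so \eqref{open} holds for some $i$. By uniqueness and compactness, $h$ depends continuously on $\e$ on bounded time intervals. Thus \eqref{open} persists for small $\e>0$. The proof of Theorem \ref{trap} shows that both fronts are then slow, and creeping happens.
\end{proof}

\section{The scenario of fast spreading}

Let $\kappa_\eta(\xi)$ be the Perron eigenvalue of $\operatorname{diag}(b_j)^{-1}(\xi^2\operatorname{diag}(d_j)+{\bf A}_\eta)$. The linear spreading speed without free boundaries is
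\[
c^*=\min_{\xi>0}\kappa_0(\xi)/\xi>0 .
\]
For $\beta\ge0$, consider the Dirichlet eigenvalue problem
\begin{equation}\label{eig}
d_j\zeta_j''+\beta b_j\zeta_j'+({\bf A}_\eta\zeta)_j=\gamma b_j\zeta_j\ \text{ in }(0,\ell),\qquad\zeta(0)=\zeta(\ell)=0 .
\end{equation}
Its principal eigenvalue $\gamma$ tends to $\min_{\xi\ge0}(\kappa_\eta(\xi)-\beta\xi)$ as $\ell\to\infty$. This is elementary for $n=1$. For irreducible cooperative systems, see \cite{Gi}.

\begin{thm}\label{fast}
Let $R_0>1$, and let $\e_0$ be as in Theorem \ref{ex}. Then $\limsup_{t\to\infty}h(t)/t\le c^*$. For any data \eqref{data} and any $\nu\in(0,c^*)$ there is $\mu_\nu$ such that
\[
\liminf_{t\to\infty}h(t)/t\ge\nu\qquad\text{whenever }\mu\ge\mu_\nu\text{ and }0\le\e\le\e_0 .
\]
The same holds for $-g$.
\end{thm}

\begin{proof}
Let $\xi$ attain the minimum in $c^*$, and let ${\bf e}$ be a positive left eigenvector for $\kappa_0(\xi)$. Then $X=\int e^{\xi x}\,{\bf e}\cdot u$ satisfies $X'+ce^{\xi h}h'\le\xi c^*X$. Hence $X+e^{\xi h}\le Ce^{\xi c^*t}$, which gives the upper bound.

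In the rest of the proof no constant depends on the $\mu_j$. Fix $\nu'\in(\nu,c^*)$. Choose $\eta>0$ small and $\ell$ large so that \eqref{eig} has positive principal eigenvalues for $\beta=0$ and for $\beta=\nu'$. Let $\zeta^0$ and $\zeta^1$ be the positive eigenfunctions, and let $\gamma_0$ be the first of these eigenvalues. Fix $A$ with $Ad_j|(\zeta_j^1)'(\ell)|>\nu'$ for all $j$. By Hopf's lemma there is $T_0\ge2$ with $c_\ell\nu^2e^{\gamma_0(T_0-2)}\zeta^0/\|\zeta^0\|_\infty\ge A\zeta^1$, where $c_\ell$ comes from Lemma \ref{seed}. Fix $T$ with $\nu'(T-T_0)>\nu T+\nu+1$. We shall choose large numbers $R,H,T_1,\mu_\nu$, in this order, with $T_1\ge T$.

Call $t$ a {\it record} if $h(t)-\nu t\ge h(\tau)-\nu\tau$ for all $\tau\le t$. The records form a closed set containing $0$. It suffices to show that each record is followed by another within time $T_1$, since then $h(t)\ge\nu(t-T_1)$. Suppose that this fails for a record $t_0$. With $h_*=h(t_0)$,
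\begin{equation}\label{rec}
h(t)\le h_*+\nu(t-t_0)\qquad\text{for }0\le t\le t_0+T_1 .
\end{equation}

{\it Step 1: the infection is small near the front.} Take $j$ with $\mu_j=\mu$, and let
\[
\psi=\sinh(\Lambda x_+)\,e^{-\Lambda h_*-(\Lambda\nu+1)(t-t_0)} .
\]
For a large fixed $\Lambda$, \eqref{fj} gives $b_j\frac d{dt}\int\psi u_j\ge c\int\psi|u|-\psi(h,t)h'/\mu$. By \eqref{rec} and \eqref{bd}, for $0\le t'\le t_0$,
\begin{equation}\label{lap}
\int\psi u_j(x,t')\,dx+\int_{t'}^{t_0+T_1}\!\!\!\int\psi|u|\le Ce^{-T_1}+\frac C\mu e^{C(t_0-t'+T_1)} .
\end{equation}
If $h_*\le H$, then $t_0\le H/\nu$. For $t'=0$ the left side is then bounded below by a constant depending only on $H$ and the data. This is impossible for large $T_1$ and $\mu$. So $h_*>H$.

{\it Step 2: the susceptibles are almost intact.} We claim that
\[
S\ge S_\infty-\eta\qquad\text{for }x\ge h_*-\nu-\ell-1,\quad t_0\le t\le t_0+T .
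\]
Use Duhamel's formula for $S_\infty-S$. Outside the box $\{x\ge h_*-R,\ t_0-R\le t\le t_0+T\}$, the source $Su_n$ is bounded and, by \eqref{rec}, supported in $x\le h_*+\nu(t-t_0)$. Gaussian decay makes its contribution less than $\eta/3$ for large $R$. The initial value contributes $O(1/H)$. In the box, $\psi$ is bounded below by a constant depending on $R$ and $T$, provided $H\ge R+1$. So \eqref{lap} with $t'=(t_0-R)_+$, together with \eqref{pot}, makes the contribution of the box small for large $T_1$ and $\mu$. This proves the claim.

{\it Step 3: the front overtakes the line in \eqref{rec}.} Put $a=h_*-\nu$. As $t_0$ is a record and $h_*>H$, we have $a=h(t')$ for some $t'\in[t_0-1,t_0)$. Lemma \ref{seed} gives $u_i(\cdot,t_0+2)\ge c_\ell\nu^2/\mu$ on $[a-\ell-1,a-1]$ for all $i$.

For given $S$, the system for $u$ is cooperative. For large $\mu$, Step 2 allows us to use the eigenfunctions, with amplitudes $O(1/\mu)$, as lower solutions until time $t_0+T$. First use $e^{\gamma_0t}\zeta^0$ on $[a-\ell-1,a-1]$ until time $t_0+T_0$. By the choice of $T_0$, we then have
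\[
u(x,t)\ge\frac A\mu\,\zeta^1(x-y(t)+\ell)\quad\text{on }[y(t)-\ell,y(t)],\qquad y(t)=a-1+\nu'(t-t_0-T_0),
\]
for $t_0+T_0\le t\le t_0+T$, as long as $y\le h$. At a first contact $y=h$ we would have $h'\le\nu'$. But comparing slopes there gives $h'\ge Ad_j|(\zeta^1_j)'(\ell)|>\nu'$. So there is no contact, and $h(t_0+T)>y(t_0+T)>h_*+\nu T$. This contradicts \eqref{rec}.
\end{proof}

Theorems \ref{suff}(b) and \ref{fast} together give the following.

\begin{cor}\label{two}
Let $R_0>1$ and $0<\nu<c^*$, and fix the $\mu_j$ with $\mu$ sufficiently large. There are two sets of initial data such that, for all sufficiently small $\e\ge0$, neither infection vanishes, both fronts of the first have lower asymptotic speed at least $\nu$, and both fronts of the second have upper asymptotic speed at most $C\e^{5/6}$.
\end{cor}

\section{Threshold values and spreading speeds}

In the cooperative model of \cite{LZ,WND}, the condition $R_0^F(t_0)\ge1$ implies spreading at one definite positive speed. With lasting immunity, it still implies that the infected region grows without bound. It no longer determines the speed, and for $\e=0$ it does not even make the speed positive.

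Fast spreading requires the further inequality $\mu\Phi(S_\infty)\ge1$. For \eqref{wnv} with Criterion 2 we have $\mu=\mu_hN_h^*/R_0^2$, and this inequality reads
\[
\mu_hN_h^*\Big(1-\frac{1+2\ln R_0}{R_0^2}\Big)\ge1 .
\]
It fails for all $R_0>1$ close to one, and for every $R_0>1$ if $\mu_hN_h^*\le1$. When it fails and the birds are long-lived, the virus advances at a speed of order $d_h^{5/6}$, although the linear speed $c^*$ stays of order one. For large $\mu$, on the other hand, speeds close to $c^*$ do occur, and the initial state decides between creeping and fast spreading.

Several questions remain open. We have found the exact orders of growth, but we have not proved that $w(t)/t^{1/6}$ or $w(t)/t$ converges in the corresponding scenario. The least value of $\mu$ that allows fast spreading is unknown. Finally, the relation between flux and speed described in the Introduction suggests a creeping law $t^{3/8}(\ln t)^{-5/8}$ for radial outbreaks in the plane. We have not proved this.

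\end{document}
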